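\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{example}[theo]{Example}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Nplus}{{\mathbb N^*}}
\newcommand{\ovl}[1]{\overline{#1}}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\tP}{\widetilde P}
\newcommand{\Intro}[1]{{\small #1}\par\medskip}

\begin{document}

\title[Admissibility of kneading data]{Admissibility of kneading data\\ for polynomials of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The kneading datum of a complex polynomial lists the itineraries of its critical values with respect to a partition of the plane at the critical points. Bruin and Schleicher determined which kneading sequences occur for quadratic polynomials. We solve this problem in every degree, for any number of critical points with any local degrees.

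The answer is an \emph{admissibility condition} which excludes \emph{evil} periodic sequences, at which two arms have different periods. We characterize exactly the kneading data of postcritically finite polynomials, as well as all limits of such data, eventually periodic or not. We also show that every admissible datum without hidden coincidences between its critical orbits is realized by a critical portrait.
\end{abstract}

\maketitle

\section{Introduction}

Kneading theory describes a map by the itineraries of its critical values, and its first question is which itineraries occur. For real quadratic polynomials the answer is due to Milnor and Thurston \cite{MT}. For complex quadratic polynomials the question was raised by Lau and Schleicher \cite{LS} and answered by Bruin and Schleicher \cite{BS1}. They showed that the only obstruction is an \emph{evil} periodic branch point in the abstract Hubbard tree, and they gave a condition on the kneading sequence that detects such points. They later proved that the admissible sequences form a Cantor set of positive Bernoulli measure \cite{BS2}.

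Kaffl's thesis \cite{Ka} carries abstract Hubbard trees over to unicritical polynomials and studies the cubic case. Ha{\ss}ler and Schleicher \cite{HaS} construct trees for unicritical kneading sequences with infinite orbit. For general polynomials, the available classifications start from objects that already carry a cyclic order: critical portraits \cite{BFH,Po1,Ki}, angled Hubbard trees \cite{Po2}, or planar kneading automata \cite{Ne}. We know of no earlier condition on the itineraries alone that covers all degrees and all configurations of critical points.

We give such a condition. A \emph{kneading datum} consists of one sequence for each critical point, and it comes with a finite tree that records which sectors meet at which critical points. Given the datum, every periodic sequence determines a map on a finite set, and each cycle of this map has a length. The datum is \emph{admissible} if no periodic sequence has two cycles of different lengths (Definition~\ref{DefAdm}).

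Theorem~\ref{ThmMain} says that, in every degree, this is the only obstruction to approximating a datum by data of critical portraits or of postcritically finite polynomials, apart from an elementary consistency requirement at critical relations. The critical orbits may be infinite or recurrent. If the datum has no hidden coincidences, then it is realized exactly by a critical portrait. Theorem~\ref{ThmPCF} characterizes the data of postcritically finite polynomials, with periodic and preperiodic critical points in any combination. We do not determine which admissible data with hidden coincidences are realized exactly by a portrait; some are not, even in degree two (Example~\ref{ExNotExact}).

The quadratic criterion does not carry over literally. It rests on the fact that the critical value follows every periodic branch orbit for a full period, so that only initial words of the kneading sequence have to be tested. With several critical points this fails. For instance, the quartic datum $(\ovl2,\ovl0,1\ovl3)$ passes the test for all its initial words, but it is obstructed by the sequence $\ovl{12}$ (Example~\ref{ExQuartic}). We therefore work without characteristic points and internal addresses, and construct an invariant cyclic order on the postcritical set directly.

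Several tools are borrowed. Our function $\rho_x$ extends the non-periodicity function of \cite{Pe,LS}; in degree two, its orbits were used to count arms in \cite{BS3}. The triod algorithm comes from \cite{BKS}, and the idea of choosing cyclic orders at periodic points and pulling them back comes from \cite{BS1}. Monotone circle maps are a standard tool for rotation sets \cite{GM}. We exclude Levy cycles by counting intersections with a spider, as in \cite{BFH,HuS,Po1}.

The paper is organized as follows. Section~\ref{SecData} defines kneading data. Section~\ref{SecAdm} states the admissibility condition and the two theorems, and shows that the condition is necessary. Section~\ref{SecOrder} constructs the invariant cyclic order. Section~\ref{SecPCF} turns this order into a postcritically finite polynomial, and Section~\ref{SecPortraits} turns it into a critical portrait.

\section{Kneading Data}\label{SecData}

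We write $\Nplus=\{1,2,\dots\}$, denote the left shift by $\sigma$, and let $x|n$ be the word formed by the first $n$ entries of a sequence $x$. Periods are exact periods unless stated otherwise.

\begin{defi}[Kneading Graph and Kneading Datum]
A \emph{kneading graph} of degree $d\ge2$ is a finite tree $\Gamma$ whose vertices are divided into a set $A$ of $d$ \emph{letters} and a set $C$ of \emph{critical symbols}. Every edge joins a letter to a critical symbol, and every critical symbol has at least two neighbors. We write $A_c$ and $C_a$ for the sets of neighbors of $c\in C$ and $a\in A$. For a vertex $u\ne a$, let $\gamma(a,u)\in C_a$ be the neighbor of $a$ on the path to $u$.

A \emph{kneading datum} on $\Gamma$ is a family $\nu=(\nu^c)_{c\in C}$ of sequences in $(A\cup C)^\Nplus$ such that $\nu^c_n=c'\in C$ implies $\sigma^n\nu^c=\nu^{c'}$. The sequences $\sigma^j\nu^c$ with $j\ge0$ are called \emph{postcritical}. A postcritical sequence is \emph{$\star$-periodic} if it is periodic and contains a critical symbol. The symbol $c$ is \emph{free} if $\nu^c\in A^\Nplus$.
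\end{defi}

For $d=2$ we have $A=\{0,1\}$ and $C=\{\star\}$, and we recover the usual kneading sequences. Kneading data arise from angles and from polynomials.

\begin{defi}[Critical Portrait]
Let $\tau(t)=dt$ on $\R/\Z$. A \emph{critical portrait} is a family of finite sets $\Theta_c\subset\R/\Z$ with pairwise disjoint convex hulls in the closed unit disk, such that $\#\Theta_c\ge2$, each $\tau(\Theta_c)$ is a single angle $\theta_c$, and $\sum_c(\#\Theta_c-1)=d-1$.

The complement of the hulls has $d$ components, which meet the circle in open sets $I_a$ of length $1/d$. Joining each component to the adjacent hulls gives a kneading graph. The $n$-th entry of the \emph{itinerary} of an angle $t$ is $a$ if $\tau^{n-1}(t)\in I_a$, and $c$ if $\tau^{n-1}(t)\in\Theta_c$. The itineraries of the angles $\theta_c$ form the kneading datum of the portrait.
\end{defi}

A \emph{topological polynomial} is a proper orientation preserving branched cover $F\colon\C\to\C$. Its critical and postcritical points are called \emph{marked}.

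\begin{defi}[Spider]
Let $F$ be a postcritically finite topological polynomial of degree $d$. A \emph{spider} for $F$ is a finite family of \emph{legs}: these are arcs from marked points to $\infty$, disjoint except for common starting points. We require that every marked point has a leg, that $F$ maps every leg homeomorphically onto a leg, and that a critical point $c$ of local degree $\delta$ has exactly $\delta$ legs, all with the same image $\ell_c$.

These \emph{critical legs} cut the plane into $d$ open \emph{sectors} $U_a$. Joining each sector to the critical points on its boundary gives a kneading graph. A point has symbol $a$ if it lies in $U_a$, and symbol $c$ if it lies on a leg at $c$. The itineraries of the critical values form the kneading datum of the spider. A polynomial \emph{realizes} $\nu$ if it is Thurston equivalent to a topological polynomial which has a spider with datum $\nu$.
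\end{defi}

Thus the spider of a polynomial has to be invariant only up to isotopy. The usual legs are external rays, continued by internal rays into Fatou components and pushed apart where they touch; compare \cite{BFH,HuS,Po1}. One polynomial may have several spiders.

\begin{lemma}[Sectors]\label{LemSectors}
The map $F$ is injective on the union of $U_a$ with the critical points in $C_a$, and it maps $U_a$ homeomorphically onto the plane slit along the legs $\ell_c$, $c\in C_a$. More generally, let $U_w$ be the set of points whose itinerary begins with $w\in A^n$. Then $F^n$ maps $U_w$ homeomorphically onto the complement of a set of legs with distinct starting points.
\end{lemma}

\begin{proof}
At each $c\in C_a$, glue the two legs that bound $U_a$ by identifying points with equal images. This turns the closure of $U_a$ into a plane, on which $F$ is a branched cover. The degrees of these $d$ covers add up to $d$, so all of them are homeomorphisms. The last claim follows by induction from $F^{n+1}(U_{wa})=F(U_a\cap F^n(U_w))$.
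\end{proof}

An itinerary can suggest that an orbit hits a critical point without recording it. The next definition deals with such coincidences. A \emph{choice of corners} is a pair of distinct letters $a_c^-,a_c^+\in A_c$ for every $c\in C$. For a sequence $s$, let $s^-$ and $s^+$ be the sequences obtained by replacing every $c$ by $a_c^-$, respectively $a_c^+$. Any sequence obtained in this way, for some choice of corners, is a \emph{resolution} of $s$.

\begin{defi}[Hidden Relations]\label{DefHidden}
A datum $\nu$ has a \emph{hidden relation} at $c$ if $a\nu^c$ is postcritical for some $a\in A_c$, or if $\nu^{c'}=\nu^c$ for some $c'\ne c$ which has a common neighbor with $c$. We call $\nu$
\begin{itemize}
\item \emph{proper} if it has hidden relations only at free symbols;
\item \emph{separated} if it has no hidden relation and, for some choice of corners, no two distinct postcritical sequences are equivalent under the equivalence relation $\approx$ generated by $s^-\approx s^+$, where $s$ runs through the $\star$-periodic sequences;
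\item \emph{reduced} if it has no hidden relation and no resolution of a $\star$-periodic sequence is postcritical.
\end{itemize}
\end{defi}

Reduced data are separated, and separated data are proper. Every datum without critical symbols is proper. For $d=2$, every datum is proper, and every $\star$-periodic or non-periodic sequence is reduced. Being separated plays the role of the expansivity axiom for Hubbard trees.

\section{The Admissibility Condition}\label{SecAdm}

\Intro{We state the condition and the two main theorems. We then interpret the condition in terms of periodic points of certain return maps, which shows that it is necessary (Proposition~\ref{PropNecessary}).}

\begin{defi}[Gates and Cycles]
Let $\nu$ be a kneading datum and let $x\in A^\Nplus$ be periodic of period $m$. A \emph{gate} of $x$ is a pair $(n,c)\in\Nplus\times C$ with $x_n\in A_c$. We put
\[
\rho_x(n,c)=\bigl(k,\gamma(x_k,\nu^c_{k-n})\bigr),\qquad\text{where } k=\min\{j>n: x_j\ne\nu^c_{j-n}\},
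\]
and leave $\rho_x(n,c)$ undefined if there is no such $j$. A gate $(n,c)$ lies on a \emph{cycle of length $\ell$} if $\ell$ is the least positive multiple of $m$ for which the $\rho_x$-orbit of $(n,c)$ contains $(n+\ell,c)$.
\end{defi}

Since $\rho_x$ commutes with $n\mapsto n+m$, the cycles are those of a partially defined map on at most $m\cdot\#C$ points.

\begin{defi}[The Admissibility Condition]\label{DefAdm}
A periodic sequence $x\in A^\Nplus$ is \emph{evil} if it has two cycles of different lengths. The datum $\nu$ \emph{fails the admissibility condition for period $m$} if there is an evil sequence of period $m$. It is \emph{admissible} if it does not fail for any period.
\end{defi}

\begin{theo}[Admissibility in All Degrees]\label{ThmMain}
For a proper kneading datum $\nu$ of any degree, the following are equivalent:
\begin{enumerate}
\item $\nu$ is admissible;
\item for every $N$, there is a critical portrait whose datum agrees with $\nu$ in the first $N$ entries of each sequence;
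\item for every $N$, there is a postcritically finite polynomial that realizes a datum which agrees with $\nu$ in the first $N$ entries of each sequence.
\end{enumerate}
If $\nu$ is reduced, then they are also equivalent to:
\begin{enumerate}
\item[(4)] $\nu$ is the kneading datum of a critical portrait.
\end{enumerate}
\end{theo}

\begin{theo}[Postcritically Finite Polynomials]\label{ThmPCF}
A kneading datum of any degree is realized by a postcritically finite polynomial if and only if it has finitely many postcritical sequences, is separated, and is admissible. If there are $n$ postcritical sequences, then only periods $m\le n-2$ have to be tested.
\end{theo}

Theorem~\ref{ThmPCF} is proved in Propositions~\ref{PropNecessary}, \ref{PropBound}, \ref{PropSeparated} and \ref{PropRealize}. Theorem~\ref{ThmMain} is proved in Propositions~\ref{PropNecessary}, \ref{PropApprox}, \ref{PropExact} and \ref{PropApproxPCF}.

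A hidden relation at a non-free symbol is determined by finitely many entries, so (3) implies that $\nu$ is proper. Hence \emph{the closure of the set of data of postcritically finite polynomials is exactly the set of proper admissible data}. For quadratic $\star$-periodic and preperiodic sequences, our condition and that of \cite{BS1} are equivalent, since both characterize the realizable ones.

\begin{example}[Evil Sequences]\label{ExQuartic}
For $d=2$ and $\nu=\ovl{10110\star}$, the sequence $x=\ovl{101}$ has the cycles $1\to2\to4$ of length $3$ and $3\to9$ of length $6$. These describe the fixed arm and the two interchanged arms at the evil branch point in \cite{BS1}.

Now let $\Gamma$ be the path $0,c_1,1,c_2,2,c_3,3$ and let
\[
\nu^{c_1}=\ovl2,\qquad\nu^{c_2}=\ovl0,\qquad\nu^{c_3}=1\ovl3 .
\]
This datum is reduced. The sequence $\ovl{12}$ is evil, with cycles
\[
(1,c_1)\to(3,c_2)\to(4,c_2)\to(5,c_1)\qquad\text{and}\qquad(2,c_3)\to(4,c_3).
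\]
The periodic sequences formed from initial words of the $\nu^{c_i}$ are $\ovl0$, $\ovl1$, $\ovl2$ and $\ovl{13^k}$ with $k\ge1$. Each has only one cycle; in the last case, every orbit passes through $(k+1,c_3)$ modulo the period. So it does not suffice to test initial words.
\end{example}

\begin{defi}[Models]
A \emph{model} for $\nu$ is a set $S$ with maps $\sigma\colon S\to S$ and $\iota\colon S\to A\cup C$ and points $v_c\in S$, such that $\iota(p)=c$ implies $\sigma p=v_c$, and the \emph{itinerary} $\iota(v_c),\iota(\sigma v_c),\dots$ of $v_c$ is $\nu^c$. For $a\in A$ we define $\ph_a\colon S\to S$ by
\[
\ph_a(p)=\begin{cases}\sigma p&\text{if }\iota(p)=a,\\ v_{\gamma(a,\iota(p))}&\text{otherwise.}\end{cases}
\]
For a word $w=w_1\dots w_n$ over $A$, we put $\ph_w=\ph_{w_n}\circ\dots\circ\ph_{w_1}$.
\end{defi}

The circle of a portrait is a model, and so is the set of legs of a spider. On a Hubbard tree, $\ph_a$ would retract the tree onto one closed sector and then apply the dynamics. Note that
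\begin{equation}\label{EqRes}
\ph_{x|n}(p)=\sigma^np\qquad\text{if $x$ is a resolution of the itinerary of $p$.}
\end{equation}

\begin{lemma}[Cycles and Periodic Points]\label{LemCycles}
Let $x\in A^\Nplus$ have period $m$ and let $w=x|m$. In any model, the periods of those periodic points of $\ph_w$ whose itinerary is not $x$ are exactly the numbers $\ell/m$, where $\ell$ is the length of a cycle of $x$.
\end{lemma}

\begin{proof}
Put $p_0=p$ and $p_n=\ph_{x_n}(p_{n-1})$. We say that this orbit is \emph{reset} at the gate $(n,c)$ if $\iota(p_{n-1})\ne x_n$ and $\gamma(x_n,\iota(p_{n-1}))=c$. Then $p_n=v_c$, and the next reset is at $\rho_x(n,c)$. There is no reset if and only if $p$ has itinerary $x$.

Suppose that $p$ has period $q$ under $\ph_w$ and has a reset. Its resets form a $\rho_x$-orbit which is invariant under $n\mapsto n+qm$, so they form a cycle whose length $\ell$ divides $qm$. A reset determines the rest of the orbit, so $p_{n+\ell}=p_n$ for large $n$, and $\ell=qm$. Conversely, if $(n,c)$ lies on a cycle, start the orbit with $p_n=v_c$. For $km\ge n$, the point $p_{km}$ is periodic under $\ph_w$, and its resets form the given cycle.
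\end{proof}

A cyclically ordered set has a \emph{universal cover}, which is a totally ordered set with a translation $p\mapsto p+1$. A map between cyclically ordered sets is \emph{monotone} if it has a non-decreasing lift that commutes with the translations. Such a map preserves the orientation of every triple on which it is injective. A monotone self-map has a rotation number, and the period of each of its periodic points is the denominator of this number.

\begin{prop}[Necessity]\label{PropNecessary}
For a critical portrait or a spider, all periodic points of any map $\ph_w$ have the same period. The data of portraits and of spiders are admissible, and so are all limits of such data.
\end{prop}

\begin{proof}
For a portrait, $\ph_a$ equals $\tau$ on $I_a$. Each component of the complement of $I_a$ is a closed arc with both endpoints in one set $\Theta_c$, and $\ph_a$ maps this arc to $\theta_c$. Since $I_a$ has length $1/d$, the map $\ph_a$ is continuous and monotone. For a spider, $\ph_a$ is monotone for the cyclic order of the legs at $\infty$, by Lemma~\ref{LemSectors}. Thus every $\ph_w$ is monotone, and Lemma~\ref{LemCycles} shows that no sequence is evil. Finally, two given cycles depend on only finitely many entries of $\nu$, so the non-admissible data form an open set.
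\end{proof}

\begin{example}[Admissible but Only a Limit]\label{ExNotExact}
The quadratic sequence $\nu=\ovl{101}$ is the limit of the kneading sequences of the angles $\theta\nearrow3/7$, so it is admissible. Suppose it was the kneading sequence of an angle $\theta$. The cycle $1\to2\to4$ gives the circle map $\ph_{101}$ a fixed point, so the $\ph_{101}$-orbit of $\theta$ converges. This is its orbit under the expanding map $\tau^3$, so it is eventually constant. As $\tau$ is injective on each $I_a$, the angle $\theta$ is periodic. Its kneading sequence then contains $\star$, a contradiction. Thus (1) does not imply (4) for all proper data.
\end{example}

\section{Arms and Invariant Cyclic Orders}\label{SecOrder}

\Intro{We describe the arms at a point with a given itinerary in symbolic terms. If no sequence is evil, then the arms can be ordered compatibly with the dynamics. These local choices fit together to give a cyclic order on the postcritical set (Proposition~\ref{PropOrder}).}

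\begin{defi}[Faithful Model]
A model $P$ is \emph{faithful} if every point has the form $\sigma^jv_c$, for every $c$ there is at most one point with $\iota(p)=c$, and for every $a$ the points $\sigma p$ (for $\iota(p)=a$) and $v_c$ (for $c\in C_a$) are pairwise distinct.
\end{defi}

A proper datum has the following model $P_\nu$. Its points are the finitely many postcritical sequences that contain a critical symbol, and the pairs $(c,j)$ with $c$ free and $j\ge0$. We put $v_c=(c,0)$ if $c$ is free, and $v_c=\nu^c$ otherwise. For pairs, $\sigma(c,j)=(c,j+1)$ and $\iota(c,j)=\nu^c_{j+1}$. For a sequence $p$, the symbol $\iota(p)$ is its first entry, and $\sigma p$ is $v_c$ if $\iota(p)=c$ and the shifted sequence otherwise.

This model is faithful: a forbidden coincidence cannot involve pairs, and among sequences it would be a hidden relation at a non-free symbol. The periodic points of $\sigma$ in $P_\nu$ are the $\star$-periodic sequences. In particular, no periodic point of $\ph_w$ has itinerary $\ovl w$, so Lemma~\ref{LemCycles} describes all of them.

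Given a faithful model $P$, let $\Gamma^+$ be the tree obtained from $\Gamma$ by attaching every $p\in P$ as a leaf at $\iota(p)$. Then $\ph_a(p)=\ph_a(p')$ if and only if $p$ and $p'$ lie in the same direction from $a$. We label the directions from $c\in C$ by $A_c\cup\{c\}$, where $c$ stands for the leaf at $c$, if there is one.

\begin{defi}[Arms]
Let $x\in A^\Nplus$. Two points of $P$ lie in the same \emph{arm at $x$} if they have the same image under $\ph_{x|n}$ for some $n$. We write $D(x)$ for the set of arms at $x$.
\end{defi}

The map $\ph_{x_1}$ induces an injection $D(x)\to D(\sigma x)$. Three distinct points of $P$ have a \emph{median}, the vertex of $\Gamma^+$ from which they lie in three different directions. The \emph{triod algorithm} stops if the median is a critical symbol. If the median is a letter $a$, then it writes down $a$ and continues with the three distinct images under $\ph_a$. It produces an infinite sequence $x$ if and only if the three points lie in different arms at $x$.

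\begin{prop}[Bound on the Period]\label{PropBound}
Let $\nu$ be proper, with $n<\infty$ postcritical sequences. Then every evil sequence has period at most $n-2$, and it is the output of the triod algorithm for one of at most $n^3$ triples.
\end{prop}

\begin{proof}
Choose a set $S\subset P_\nu$ with one point for each postcritical sequence. If $x=\ovl w$ is evil of period $m=|w|$, then $\ph_w$ has at least three periodic points, and these lie in different arms at $x$. Each of them is in the same arm as the point of $S$ with the same itinerary, because both have the same first reset. So $S$ meets three arms at $x$, and likewise at each of the $m$ shifts of $x$.

It remains to show that a set of $n\ge2$ points meets three or more arms at no more than $n-2$ sequences. By induction, it suffices to show that adding a point $p$ to a set $S'$ creates at most one new such sequence. At a new sequence, $S'$ meets exactly two arms and $p$ lies in a third. Suppose that two new sequences begin with $ua$ and $ub$, where $u$ is a word and $a,b\in A$. Then both $a$ and $b$ are the vertex at which the path from $\ph_u(p)$ first meets the subtree of $\Gamma^+$ spanned by $\ph_u(S')$. Thus $a=b$, and the two sequences are equal.
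\end{proof}

In particular, admissibility of such a datum can be decided in time polynomial in $n$ and $d$.

For the rest of this section, fix a choice of corners and, for each $c$, a cyclic order on $A_c\cup\{c\}$ in which $a_c^-,c,a_c^+$ are consecutive. Fix also a \emph{sign} $\eps(x)=\pm1$ for each periodic $x\in A^\Nplus$, with $\eps(\sigma x)=\eps(x)$.

\begin{prop}[Invariant Cyclic Order]\label{PropOrder}
Let $P$ be a faithful model. Suppose that for every periodic $x\in A^\Nplus$, of period $m$, all periodic points of $\ph_{x|m}$ have the same period. Then $P$ has a cyclic order with the following properties.
\begin{enumerate}
\item[(O1)] A triple with median $c\in C$ has the orientation of its three directions in $A_c\cup\{c\}$.
\item[(O2)] A triple with median $a\in A$ has the orientation of its image under $\ph_a$.
\item[(O3)] If $p$ has an infinite orbit and a periodic itinerary $x\in A^\Nplus$, then $(p,\sigma^kp,\sigma^{2k}p)$ has orientation $\eps(x)$ for all positive multiples $k$ of some integer.
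\end{enumerate}
\end{prop}

\begin{proof}
We first order all sets $D(x)$ cyclically so that the injections $D(x)\to D(\sigma x)$ preserve the order.

Let $x$ have period $m$ and put $w=x|m$. Then $\ph_w$ induces an injective self-map of the countable set $D(x)$. An arm has period $q$ if and only if its points land on a periodic orbit of $\ph_w$ of period $q$. So all periodic arms have a common period $q$; put $q=1$ if there are none. Take a circle homeomorphism that commutes with the rotation by $1/q$, is the identity on $q$ disjoint closed arcs, and moves all other points in the direction $\eps(x)$. Let $H$ be its composition with this rotation. Then $H$ has uncountably many orbits of period $q$ and uncountably many infinite orbits. Every grand orbit of an injective map is a cycle or an infinite chain, so we can embed $D(x)$ into the circle in such a way that $\ph_w$ becomes a restriction of $H$. This defines a cyclic order on $D(x)$ that is preserved by $\ph_w$.

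We do this for one $x$ on each periodic orbit of the shift, and pull the order back to all sequences in its grand orbit. On a grand orbit without periodic sequences, the sets $D(x)$ form a direct system of injections, and we choose any cyclic order on its direct limit.

Now we define the orientation $o=\pm1$ of a triple of distinct points of $P$. If the triod algorithm stops, we use the order of the three directions at the critical symbol where it stops. If it produces a sequence $x$, we use the order of the three arms in $D(x)$. The function $o$ is alternating and satisfies (O1) and (O2). In (O3), the arm of $p$ at $x$ is not periodic, by \eqref{EqRes}, and the claim holds for all multiples of $qm$ by the choice of $H$.

An alternating function $o$ is a cyclic order if and only if
\begin{equation}\label{EqCocycle}
o(p_2,p_3,p_4)-o(p_1,p_3,p_4)+o(p_1,p_2,p_4)-o(p_1,p_2,p_3)=0
\end{equation}
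for any four distinct points, and this identity does not depend on their numbering. Suppose first that an edge of $\Gamma$ separates $p_1,p_2$ from $p_3,p_4$. Then $(p_1,p_2,p_3)$ and $(p_1,p_2,p_4)$ have the same median, from which $p_3$ and $p_4$ lie in the same direction. By (O1) or (O2), the last two terms cancel. The first two cancel in the same way.

Otherwise, the four points lie in different directions from one vertex. If this is a critical symbol, then \eqref{EqCocycle} follows from (O1). If it is a letter $a$, we replace the points by their images under $\ph_a$, which changes none of the terms, and start again. If this goes on forever, then the four points lie in different arms at one sequence $x$, and \eqref{EqCocycle} holds because it holds in $D(x)$.
\end{proof}

Let $E$ be the number of edges of $\Gamma$. A \emph{tour} is a walk $\dots c_0a_0c_1a_1\dots$ on $\Gamma$, with indices of period $E$, that runs through each edge once in each direction per period.

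\begin{lemma}[Lifted Dynamics]\label{LemLift}
In the situation of Proposition~\ref{PropOrder}, the universal cover $\tP$ of $P$ lies in a totally ordered set $X$ with order preserving bijections $y\mapsto y+1$ and $G$, where $G(y+1)=G(y)+d$. Moreover, there are a tour and an increasing sequence of \emph{cuts} $e_i\in X$ with $e_{i+E}=e_i+1$, such that the following hold.
\begin{enumerate}
\item On $\tP$, the map $G$ lifts $\sigma$. Every point of $X$ eventually maps into $\tP$, and $G(e_i)$ is a lift of $v_{c_i}$.
\item Put $\iota(e_i)=c_i$, and $\iota(y)=a_i$ for $e_i<y<e_{i+1}$. On $\tP$, this agrees with the given $\iota$. If $e_i\in\tP$, then $a_{i-1}=a_{c_i}^-$ and $a_i=a_{c_i}^+$.
\item Let $Q=\tP\cup\{e_i:i\in\Z\}$. Then $Q/\Z$ is a model in which all $\ph_a$ are monotone.
\end{enumerate}
\end{lemma}

\begin{proof}
The sets $A_c$ are cyclically ordered, and we order $C_a$ by the injection $c\mapsto v_c$. Leaving each vertex towards the successor of the neighbor from which we came defines a tour. Choose lifts $u_i\in\tP$ of $v_{c_i}$ so that $u_{i+1}$ is the least lift of $v_{c_{i+1}}$ above $u_i$. For each letter $a$, the intervals $[u_i,u_{i+1})$ with $a_i=a$, taken over one period, project to a partition of $P$. Hence $u_{i+E}=u_i+d$.

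Let $\widehat P=\tP/d\Z$. We lift $\sigma$ to a map $g\colon P\to\widehat P$. If $\iota(p)=a$, then $g(p)$ is the lift of $\sigma p$ in an interval $[u_i,u_{i+1})$ with $a_i=a$; it differs from $u_i$ because $P$ is faithful. If $\iota(p)=c$, then $g(p)=u_i$, where $(a_{i-1},c_i,a_i)=(a_c^-,c,a_c^+)$. The map $g$ is injective, and we claim that it preserves the cyclic order.

The points $u_i$ with $c_i=c$ divide $\widehat P$ into open arcs, one for each direction in $A_c$, in the given cyclic order. Each $g(p)$ lies in the arc for the direction of $p$, or between the arcs for $a_c^-$ and $a_c^+$ if $\iota(p)=c$. By (O1), this settles the triples with median $c$. For a letter $a$, let $\pi_a\colon\widehat P\to P$ be the projection on the intervals $(u_i,u_{i+1})$ with $a_i=a$, and let it be constant $v_c$ on the closed arc where the tour runs through the branch at $c\in C_a$. Then $\pi_a$ is monotone and $\pi_a\circ g=\ph_a$. By (O2), this settles the triples with median $a$.

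Thus $g$ lifts to a strictly increasing map $G\colon\tP\to\tP$ with $G(p+1)=G(p)+d$. Let $X=\bigcup_nG^{-n}(\tP)$ be the direct limit of $\tP$ under $G$. Extend the translation by requiring $G^n(y+1)=G^n(y)+d^n$, and put $e_i=G^{-1}(u_i)$. Then (1) and (2) hold by construction, and (3) follows from $\ph_a=\pi_a\circ G$.
\end{proof}

\section{Postcritically Finite Polynomials}\label{SecPCF}

\Intro{We complete the proof of Theorem~\ref{ThmPCF}. Expansion shows that the datum of a polynomial is separated. Conversely, the invariant order yields a topological polynomial, and for a separated datum this map has no Levy cycle.}

We use two known results. The first is expansion of the orbifold metric \cite[\S19]{Mi}: if $f$ is a postcritically finite polynomial and $\alpha$ is a path in $\C$ that avoids the superattracting cycles, then the diameters of the lifts of $\alpha$ under $f^n$ tend to zero uniformly.

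The second is the theorem of Thurston \cite{DH}, in the form due to Berstein, Levy and Rees; see \cite[Theorems~5.4 and~5.5]{BFH} or \cite[Appendix~B]{BMW}. If a postcritically finite topological polynomial $F$ is not Thurston equivalent to a polynomial, then it has a \emph{Levy cycle}. This gives closed disks $D_0,\dots,D_k=D_0$ in $\C$, each with at least two postcritical points in its interior and none on its boundary, such that some component of $F^{-1}(D_i)$ maps homeomorphically onto $D_i$ and is isotopic to $D_{i+1}$ relative to the postcritical set.

\begin{prop}[Data of Polynomials Are Separated]\label{PropSeparated}
If a postcritically finite polynomial $f$ realizes $\nu$, then $\nu$ is separated.
\end{prop}

\begin{proof}
Let $F$ be equivalent to $f$ and have a spider with datum $\nu$. A periodic critical point $c$ has exactly one periodic leg. Let $a_c^-$ and $a_c^+$ be the sectors on its clockwise and counterclockwise sides, and choose the other corners arbitrarily. Every $\star$-periodic sequence $s$ is the itinerary of a periodic leg.

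We claim that two periodic postcritical points $p,q$ whose itineraries lie in $A^\Nplus$ and are $\approx$-equivalent must coincide. Let $x^0,\dots,x^r$, with $r\ge0$, be a chain from the itinerary of $p$ to that of $q$, where $\{x^{j-1},x^j\}=\{s_j^-,s_j^+\}$. Choose an interior point $z_j$ on a periodic leg with itinerary $s_j$, and put $z_0=p$ and $z_{r+1}=q$. Let $n$ be a multiple of the periods of $p$, $q$ and these legs. Let $z_{j,n}$ be the $F^n$-preimage of $z_j$ on the same leg, with $z_{0,n}=p$ and $z_{r+1,n}=q$. For $1\le j\le r$, the points near $z_{j,n}$ on the two sides of the leg have itineraries that begin with $s_j^-|n$ and $s_j^+|n$.

By Lemma~\ref{LemSectors}, the set $F^n(U_{x^j|n})$ is connected and is one of finitely many slit planes. Within it, join $z_j$ to $z_{j+1}$ by a path that leaves and arrives on the sides corresponding to $x^j$, and has no marked point in its interior. We let this path depend only on $j$ and the slit plane. Its preimage in $U_{x^j|n}$ joins $z_{j,n}$ to $z_{j+1,n}$. Together these preimages form a path $\beta_n$ from $p$ to $q$, and the paths $F^n\circ\beta_n$ belong to a finite set.

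Lifting the Thurston equivalence gives homeomorphisms $\psi_n$, all equal on the postcritical set, with $\psi_0\circ F^n=f^n\circ\psi_n$. By expansion, the diameter of $\psi_n(\beta_n)$ tends to zero. Hence $p=q$, as claimed.

It follows that two postcritical points with the same itinerary have the same image under some iterate: either they reach the same critical point, or they become periodic and the claim applies. Since $F$ is injective on sectors, the two points are equal. A hidden relation would now contradict the injectivity statement of Lemma~\ref{LemSectors}. Finally, two distinct $\approx$-equivalent postcritical sequences would be periodic, hence itineraries of periodic postcritical points, and the claim excludes this.
\end{proof}

\begin{prop}[Realization by a Polynomial]\label{PropRealize}
If $\nu$ is separated and admissible and has finitely many postcritical sequences, then a postcritically finite polynomial realizes $\nu$.
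\end{prop}

\begin{proof}
Use the corners from Definition~\ref{DefHidden} and arbitrary signs.

\emph{A finite model.} For a free symbol $c$, let $k\ge0$ be minimal so that $x=\sigma^k\nu^c$ is periodic, and let $m$ be the period of $x$. Let $\ell$ be the common length of the cycles of $x$, or $\ell=m$ if there are none. In $P_\nu$, identify $(c,j)$ with $(c,j+\ell)$ for all $j\ge k$. Doing so for all free $c$ gives a finite model $P$. It is faithful, because $\nu$ has no hidden relation and because $\nu^c_k\ne\nu^c_{k+\ell}$ if $k\ge1$. The points with itinerary $x$ have period $\ell/m$ under $\ph_{x|m}$, and likewise for the shifts of $x$. By Lemma~\ref{LemCycles}, the hypothesis of Proposition~\ref{PropOrder} holds.

\emph{A topological polynomial.} Place the finite set $Q/\Z$ from Lemma~\ref{LemLift} on the circle at infinity, and divide it into classes of points with equal itineraries. Different classes are unlinked. Indeed, this is clear from the tour if their first symbols differ. If their first symbols agree, then that symbol is a letter, and the dynamics is injective and order preserving on their union, so we can use induction. We can therefore draw disjoint stars, one for each class, each consisting of a center and a leg to every point of the class. The class with first symbol $c$ consists of the $\#A_c$ cuts with $c_i=c$, and the stars of these classes cut the plane into sectors $U_a$.

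Let $F$ map each leg homeomorphically onto the leg of its image point. Since there is no hidden relation, the stars in $U_a$ and the critical stars on its boundary are mapped into pairwise different stars. By Lemma~\ref{LemLift}(3), the cyclic order at infinity is respected. The Schoenflies theorem thus extends $F$ to an orientation preserving homeomorphism from $U_a$ onto the plane slit along the legs of the points $v_c$, $c\in C_a$. These maps combine to a topological polynomial of degree $d$ with a spider whose datum is $\nu$. Distinct postcritical points have distinct itineraries. By Lemma~\ref{LemLift}(2), a periodic critical leg at $c$ has the sector $a_c^-$ on its clockwise side and $a_c^+$ on the other.

\emph{There is no Levy cycle.} Otherwise, lifting isotopies gives disks $\Delta_n$, isotopic to the disks of the cycle in turn, such that $F\colon\Delta_{n+1}\to\Delta_n$ is a homeomorphism. It maps the postcritical points of $\Delta_{n+1}$ injectively to those of $\Delta_n$. These sets repeat periodically, so all these points are periodic and none is critical. Join two of them, $p_0\ne q_0$, by an arc $\alpha_0\subset\Delta_0$ whose interior avoids the marked points and meets the legs in finitely many transverse crossings. Let $\alpha_n\subset\Delta_n$ be its lift, with endpoints $p_n\ne q_n$.

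Since legs map to legs, $F$ maps the crossings of $\alpha_{n+1}$ injectively to those of $\alpha_n$. Their number is thus constant for $n\ge n_0$, and then they all lie on periodic legs. Consider the $r\ge0$ crossings with legs of $\star$-periodic itinerary. They include all crossings with critical legs, so they divide $\alpha_n$ into $r+1$ pieces, each within one sector. The map $F$ sends pieces to pieces and preserves the sides of legs. Hence, as $n$ decreases to $n_0$, the sectors of the two pieces next to a crossing spell out $s^-$ and $s^+$, where $s$ is the itinerary of the crossed leg. Those of the first and last piece spell out the itineraries of $p_n$ and $q_n$. All these sequences have bounded periods, so for large $n$ the two descriptions of each piece give the same sequence. Thus $p_n$ and $q_n$ have $\approx$-equivalent itineraries, which is impossible because $\nu$ is separated.
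\end{proof}

This completes the proof of Theorem~\ref{ThmPCF}.

\section{Critical Portraits}\label{SecPortraits}

\Intro{The invariant order is semiconjugate to multiplication by $d$, but the semiconjugacy may collapse points with different itineraries. For suitable corners and signs, a small perturbation undoes the collapse (Proposition~\ref{PropApprox}). For reduced data no perturbation is needed (Proposition~\ref{PropExact}).}

Throughout this section, $\nu$ is proper and admissible, and $P=P_\nu$.

\begin{lemma}[Choice of Corners and Signs]\label{LemSigns}
Corners and signs can be chosen so that $\eps(s^-)=-1$ and $\eps(s^+)=+1$ for every $\star$-periodic sequence $s$.
\end{lemma}

\begin{proof}
Let $M_s$ be the period of $s$. A critical symbol occurs in at most one $\star$-periodic orbit, and there only once per period. Start with any corners. As $\Gamma$ is a tree, the pairs $\{a_c^-,a_c^+\}$ are the edges of a forest on $A$. So there is a map $\chi\colon A\to\Z/2$ such that each $\star$-periodic orbit contains exactly one $c$ with $\chi(a_c^-)\ne\chi(a_c^+)$. The sums of $\chi$ over the first $M_s$ entries of $s^-$ and of $s^+$ then differ. After exchanging $a_c^-$ and $a_c^+$ for all $c$ in some of the orbits, the sum is always $0$ for $s^-$ and $1$ for $s^+$.

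Suppose that $s^-=t^+=x$ for $\star$-periodic $s$ and $t$, and let $m$ be the period of $x$. By \eqref{EqRes}, $s$ and $t$ are periodic points of $\ph_{x|m}$ with periods $M_s/m$ and $M_t/m$. Admissibility gives $M_s=M_t$, so the two sums are equal, a contradiction. We can therefore put $\eps=-1$ on all sequences $s^-$, and $\eps=+1$ on all other periodic sequences.
\end{proof}

With these choices, take $X$, $G$ and the cuts $e_i$ from Lemma~\ref{LemLift}. Let $\lfloor y\rfloor$ be the integer $k$ with $e_0+k\le y<e_0+k+1$. Since $\lfloor Gy\rfloor-d\lfloor y\rfloor$ is bounded, the limit
\[
h(y)=\lim_{n\to\infty}d^{-n}\lfloor G^ny\rfloor
\]
exists. The map $h\colon X\to\R$ is non-decreasing and satisfies
\begin{equation}\label{EqSemi}
h(y+1)=h(y)+1,\qquad h(Gy)=d\,h(y).
\end{equation}
Its \emph{fibers} $h^{-1}(t)$ contain finitely many cuts each, and $G$ maps fibers bijectively onto fibers.

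A fiber $J=h^{-1}(t)$ is \emph{periodic} if $t$ has some period $M$ under $\tau$. Its return map $R(y)=G^M(y)-(d^M-1)t$ is an order preserving bijection of $J$. The fixed points of $R$ are exactly those points of $J$ that eventually map to lifts of $\star$-periodic sequences, and they are such lifts themselves. Let $K$ be the finite set of those $z\in J$ for which one of $z,Gz,\dots,G^{M-1}z$ is a cut.

Suppose that $y<y'$ lie in $J$ and no point of $K$ is strictly between them. For $0\le n<M$, the interval $[G^ny,G^ny']$ lies in a unique $[e_i,e_{i+1}]$. The letters $a_i$ form a word $w(y,y')$ of length $M$, which begins the itinerary of every point of $(y,y')$. By Lemma~\ref{LemLift}(2), this word is $s^+|M$ if $y$ lifts a $\star$-periodic sequence $s$, and it is $s^-|M$ if $y'$ does.

\begin{lemma}[Periodic Fibers Are Repelling]\label{LemRepel}
A periodic fiber contains no points $y<y'$ with $Ry\ge y$ and $Ry'\le y'$.
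\end{lemma}

\begin{proof}
Suppose it does. Replace $y$ by the largest $z\in(K\cup\{y\})\cap[y,y')$ with $Rz\ge z$. Then replace $y'$ by the smallest point of $(K\cup\{y'\})\cap(y,y']$. The inequalities still hold, and now $(y,y')$ is disjoint from $K$. Let $x=\ovl{w(y,y')}$. As $R$ maps $(y,y')$ into itself, all points of this interval have itinerary $x$.

If $Ry=y$, then $x=s^+$ for a $\star$-periodic $s$, so $\eps(x)=+1$. If $Ry>y$, then the points $R^ky$ with $k\ge1$ form an increasing sequence in $(y,y')$. For large $k$ they are lifts of pairs $(c,j)$ with itinerary $x$. They lie in one fiber, so any three of them, in their order, project to a positively oriented triple. By (O3), again $\eps(x)=+1$. The same argument for $y'$ gives $\eps(x)=-1$, a contradiction.
\end{proof}

Thus a periodic fiber consists, from left to right, of points that move left, at most one fixed point, and points that move right.

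\begin{prop}[Approximation by Portraits]\label{PropApprox}
For every $N$, there is a critical portrait whose datum agrees with $\nu$ in the first $N$ entries. The angles $\theta_c$ of the free symbols can be varied independently in some open intervals.
\end{prop}

\begin{proof}
Let $Y\subset X$ consist of the cuts and all lifts of the points $\sigma^jv_c$ with $j<N$. Then $Y/\Z$ is finite. We construct $\eta\colon X\to\R$ with $\eta(y+1)=\eta(y)$ and $\eta(Gy)=d\,\eta(y)$ which is strictly increasing on the intersection of $Y$ with each fiber.

If $G^ny$ lifts a pair $(c,j)$, we say that $y$ has \emph{type} $c$ and \emph{height} $j-n$, and we put $\eta(y)=d^{j-n}\eta_c$, with real numbers $\eta_c$ to be chosen. All other points eventually map to lifts of $\star$-periodic sequences, and there we put $\eta=0$.

Consider two points of the same type in the fiber over $t$. If their heights agree, then they are equal. If their heights differ by $k>0$, then $\tau^{n+k}(t)=\tau^n(t)$ for large $n$. Hence a fiber over an irrational $t$ has at most one point of each type, and no other points. A periodic fiber has at most one $R$-orbit of each type, and possibly one fixed point.

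Fibers over the same grand orbit of $\tau$ are carried onto each other by powers of $G$ and integer translations. These maps preserve the order and multiply $\eta$ by positive constants. Each type occurs over only one grand orbit. It therefore suffices to make $\eta$ increasing on a given finite subset of one fiber, which is irrational or periodic. For an irrational fiber this is immediate.

In a periodic fiber, consider the points that move right. Call $y$ and $y'$ equivalent if $R^{-k}y<y'<R^ky$ for some $k\ge1$. There are finitely many classes, and each is an $R$-invariant interval. Pick $y$ in a class. Every orbit in this class meets $[y,Ry)$ exactly once, so we can choose $\eta$ increasing on this finite set, with values in $[\lambda,d^M\lambda)$ for any $\lambda>0$. Since $\eta\circ R=d^M\eta$, it is then increasing on the whole class. Let $\lambda$ grow sufficiently fast from each class to the next. Treat the points that move left symmetrically, with negative values. By Lemma~\ref{LemRepel}, $\eta$ is increasing on the given finite set.

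For small $\delta>0$, the map $h'=h+\delta\eta$ satisfies \eqref{EqSemi} and is strictly increasing on $Y$. Put $\Theta_c=\{h'(e_i)\bmod1:c_i=c\}$. These sets are disjoint and unlinked because they follow a tour. Moreover, $\#\Theta_c=\#A_c$, and $\tau$ maps $\Theta_c$ to $\theta_c=h'(v_c)\bmod1$. So they form a critical portrait with graph $\Gamma$. As $\tau^j(\theta_c)=h'(\sigma^jv_c)\bmod1$, its datum agrees with $\nu$ in the first $N$ entries. We have imposed only finitely many strict inequalities on the numbers $\eta_c$, which gives the last claim.
\end{proof}

\begin{prop}[Exact Realization]\label{PropExact}
If $\nu$ is reduced, then it is the kneading datum of a critical portrait.
\end{prop}

\begin{proof}
Call a fiber \emph{crowded} if it contains a cut and another point of $Q$. If there is no crowded fiber, then the sets $\Theta_c=\{h(e_i)\bmod1:c_i=c\}$ form a portrait with datum $\nu$.

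Suppose that some fiber is crowded. Choose a cut $e_i$ and another point $y\in Q$ in it, with no cut between them. If none of the image fibers is crowded, then none of them contains a cut, so $Gy$ has the same itinerary $\nu^{c_i}$ as $Ge_i$. If $y$ is not a cut, then its first symbol $a$ lies in $A_{c_i}$, and $a\nu^{c_i}$ is postcritical. If $y=e_j$ with $j=i\pm1$, then $c_j\ne c_i$, because different lifts of $v_{c_i}$ lie in different fibers; these two symbols have a common neighbor and equal sequences. Both cases give a hidden relation. So every crowded fiber has a crowded iterated image. As there are only finitely many cuts modulo $1$, some crowded fiber $J$ is periodic.

Let $z=\max K$, and suppose that $Rz>z$. The points of $J$ to the right of $z$ form an $R$-invariant set and have the common itinerary $x=\ovl{w(z,Rz)}$. Let $n<M$ be maximal so that $G^nz$ is a cut $e_i$. Then $x_{n+1}=a_i\in A_{c_i}$, and $G^{n+1}z$ has the itinerary $\nu^{c_i}=\sigma^{n+1}x$. Hence $a_i\nu^{c_i}=\sigma^{M-1}\nu^{c_i}$, which is a hidden relation. So $\max K$ does not move right, and symmetrically $\min K$ does not move left.

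By Lemma~\ref{LemRepel}, $K$ is a single fixed point $z$, which lifts a $\star$-periodic sequence $s$. Since $J$ is crowded, it contains a point $y\in\tP$ other than $z$. Both sides of $z$ in $J$ are $R$-invariant, so $y$ has itinerary $s^-$ or $s^+$. This is impossible because $\nu$ is reduced.
\end{proof}

\begin{prop}[Approximation by Polynomials]\label{PropApproxPCF}
For every $N$, some postcritically finite polynomial realizes a datum that agrees with $\nu$ in the first $N$ entries.
\end{prop}

\begin{proof}
We may assume that $N$ exceeds the position of the first critical symbol in every non-free $\nu^c$. In Proposition~\ref{PropApprox}, choose the angles $\theta_c$ of the free symbols to be strictly preperiodic, landing on cycles whose periods are pairwise different and larger than all $M_s$. This is possible because the strictly preperiodic preimages of any cycle are dense. The datum $\nu'$ of the portrait is admissible and has finitely many postcritical sequences. By Proposition~\ref{PropRealize}, it suffices to show that $\nu'$ is reduced.

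Every set $\Theta_{c'}$ is mapped, in at least one step, either to the angle $\theta_c$ of a free symbol or to a cycle of period at most $\max M_s$. Comparing periods shows that if the orbit of a free $\theta_c$ met $\Theta_{c'}$, then it would return to $\theta_c$, which it does not. So $\nu'$ has the same free symbols and $\star$-periodic sequences as $\nu$. A hidden relation of $\nu'$ at a non-free symbol only involves entries up to first critical symbols, so it would be a hidden relation of the proper datum $\nu$.

By \eqref{EqRes} and Proposition~\ref{PropNecessary}, two periodic angles whose itineraries have a common resolution have the same period. Hence the sequences $\nu'^c$ of different free symbols have no common shift, and no shift of them is a resolution of a $\star$-periodic sequence. Moreover, none of them is periodic, since $\tau$ is injective on each $I_a$ and $\theta_c$ is strictly preperiodic. This excludes hidden relations at free symbols as well, so $\nu'$ is reduced.
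\end{proof}

Together with Proposition~\ref{PropNecessary}, this completes the proof of Theorem~\ref{ThmMain}.

\begin{remark}
Suppose that $\nu$ is reduced and admissible and has no $\star$-periodic sequence. Every one-sided itinerary of an angle in $\Theta_c$ then has a shift $a\nu^{c'}$ with $c'$ free and $a\in A_{c'}$. It cannot be periodic, as that would be a hidden relation. So the portrait of Proposition~\ref{PropExact} has aperiodic kneading in the sense of Kiwi. By \cite[Theorem~1]{Ki}, it generates the real lamination of a polynomial with connected Julia set and all cycles repelling.
\end{remark}

\end{document}
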